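\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the pointwise Weyl law for quantized interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shou's pointwise Weyl law for unitary quantizations of piecewise-linear interval maps. It uses only the fixed point of an affine contraction and one average against the Fej\'er kernel. The proof also removes the divisibility hypothesis on the dimension $n$: at all but $4\sqrt n$ coordinates, the law holds for every spectral window with error $O(1/\log n)$.
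\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kottos and Smilansky \cite{ks}, graphs have served as a testing ground for the conjectures of quantum chaos. One source of such graphs is a construction of Pako\'nski, \.Zyczkowski, and Ku\'s \cite{pzk}. It starts from a piecewise-linear map $S$ of $[0,1]$, for example the doubling map $z\mapsto 2z\pmod 1$. Cutting $[0,1]$ into $n$ equal cells turns $S$ into a Markov matrix $P_n$, and a quantization of $S$ is a unitary matrix $U_n$ whose entries have squared moduli $(P_n)_{xy}$. For ergodic $S$, Berkolaiko, Keating, and Smilansky \cite{bks} showed that most eigenvectors of $U_n$ equidistribute.

Shou \cite{shou} proved a \emph{pointwise Weyl law} for these matrices. It says that most diagonal entries of the spectral projection of $U_n$ onto an arc $I$ are asymptotic to $|I|/2\pi$, even when $I$ shrinks with $n$. Its applications in \cite{shou} include quantum ergodicity in shrinking windows and random quantizations with Gaussian eigenvectors, and the method was extended to the baker's map in \cite{baker}.

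The proof in \cite{shou}, the only earlier one we know of, begins with three lemmas on the iterates of $S$. These give uniqueness of paths, a formula for $P_n^\ell$, and a geometric count of its diagonal entries, up to a time determined by the divisibility of $n$. The projection is then bounded above and below using the Beurling--Selberg functions. The resulting Fourier sum is split in two. Short times are handled by discarding the coordinates on short loops, and longer times by exponential decay of the entries of $U_n^\ell$. A separate argument with binary trees treats the doubling map in all even dimensions.

We keep Shou's idea of discarding the coordinates on short loops, and make two changes. First, we count loops by the sequence of branches of $S$ that they follow. This takes a few lines, works for every dimension and every length, and replaces both the lemmas on iterates and the tree argument. Second, we use no Fourier coefficient beyond the length of the discarded loops. All the nonconstant coefficients that we meet are then zero, so no entry of $U_n^\ell$ has to be estimated, and the Fej\'er kernel is enough to finish the proof.

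The tools are classical. Attaching a periodic point to a closed path is standard for Markov maps. Lemma~\ref{lem:fejer} is a special case of the Erd\H{o}s--Tur\'an inequality \cite{et}, and the proof we include is a version of the Berry--Esseen smoothing argument on the circle; see Ganelius \cite{ganelius} and Niederreiter and Philipp \cite{np}. Exact matching of moments at vertices away from short cycles was used by Geisinger \cite{geisinger} to reach the scale $1/\log n$ for adjacency matrices of random regular graphs. No result from these works or from \cite{shou} is assumed in our proofs.

\section{Set-up and main results}

\subsection{Set-up}
As in \cite{shou}, the map $S:[0,1]\to[0,1]$ has the following properties.
\begin{enumerate}[(i)]
\item It preserves Lebesgue measure.
\item For some $M_0\in\N$, it is affine on each interval $A_a=(\frac{a-1}{M_0},\frac a{M_0})$, $1\le a\le M_0$.
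\item Its one-sided limits at the endpoints of these intervals lie in $\frac1{M_0}\Z$.
\item All its slopes have absolute value at least $2$.
\end{enumerate}
The values of $S$ at the endpoints themselves play no role. Extend the restriction of $S$ to $A_a$ to an affine map $S_a:\R\to\R$, called a \emph{branch}. By (ii)--(iv), we have $M_0\ge2$ and
\begin{equation}\label{eqn:branch}
S_a(z)=s_az+b_a,\qquad s_a\in\Z,\quad |s_a|\ge2,\quad b_a\in\tfrac1{M_0}\Z.
\end{equation}

Let $n$ be a positive multiple of $M_0$, and write $[n]=\{1,\ldots,n\}$. For $x\in[n]$, the cell $E_x=(\frac{x-1}n,\frac xn)$ lies in a single interval $A_{a(x)}$. Define a directed graph on $[n]$ by writing $x\to y$ when $S(E_x)$ meets $E_y$, and set
\[
(P_n)_{xy}=\begin{cases}1/|s_{a(x)}|,&x\to y,\\0,&\text{otherwise}.\end{cases}
\]
A \emph{quantization} is a unitary matrix $U_n$ with $|(U_n)_{xy}|^2=(P_n)_{xy}$ for all $x,y$. We write $(\psi^{(n,j)})_{j\in[n]}$ for an orthonormal eigenbasis of $U_n$, and $e^{i\theta^{(n,j)}}$ for the eigenvalues.

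An \emph{arc} is any connected subset $I$ of $\T=\R/2\pi\Z$, including $\emptyset$ and $\T$, and $|I|$ is its length. Finally, $L_0$ is the least common multiple of the $|s_a|$, and $K(n)$ is the largest integer $K$ such that $M_0L_0^K$ divides $n$.

\subsection{Pointwise Weyl law and overview}
Our goal is the following result, which is \cite[Theorem 2.1]{shou}.

\begin{thm}[pointwise Weyl law, Shou]\label{thm:weyl}
Assume (i)--(iv). Let $U_{n_k}$ be quantizations of $S$ with $K(n_k)\to\infty$, and let $I(n_k)$ be arcs with
\begin{equation}\label{eqn:window}
|I(n_k)|\,K(n_k)\to\infty.
\end{equation}
There are sets $G_{n_k}\subseteq[n_k]$, which do not depend on the arcs or their lengths, such that $\#G_{n_k}=n_k(1-o(|I(n_k)|))$ and
\begin{equation}\label{eqn:weyl}
\sum_{j:\,\theta^{(n_k,j)}\in I(n_k)}|\psi^{(n_k,j)}_x|^2=\frac{|I(n_k)|}{2\pi}(1+o(1))\qquad\text{for all }x\in G_{n_k}.
\end{equation}
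The $o(1)$ term is bounded, uniformly in $x$, by a quantity that tends to zero and, for the given map $S$, depends only on $n_k$, $|I(n_k)|$, and $K(n_k)$.
\end{thm}

We prove it in a stronger form, in which $K(n)$ does not appear.

\begin{thm}[uniform remainder in every dimension]\label{thm:uniform}
Assume (i)--(iv), and let $n$ be a positive multiple of $M_0$. There is a set $G_n\subseteq[n]$, depending only on $S$ and $n$, with $\#G_n\ge n-4\sqrt n$, such that
\begin{equation}\label{eqn:uniform}
\Bigg|\sum_{j:\,\theta^{(n,j)}\in I}|\psi^{(n,j)}_x|^2-\frac{|I|}{2\pi}\Bigg|\le\frac{12\log M_0}{\log n}
\end{equation}
for every quantization $U_n$, every $x\in G_n$, and every arc $I$.
\end{thm}

\begin{rmk}
\leavevmode
\begin{enumerate}[(i)]
\item Both conditions on $K(n_k)$ in Theorem~\ref{thm:weyl} can thus be replaced by $|I(n_k)|\log n_k\to\infty$. This was known for the doubling map \cite[Theorem 7.1]{shou}.
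\item The order $1/\log n$ cannot be improved. For $n=2^m$, the doubling map has a quantization with $U_n^{4m}=\pm\mathrm{Id}$ \cite[Proposition 8.1]{shou}. Some open arc of length $2\pi/(4m)$ then misses the spectrum, and for this arc the left side of \eqref{eqn:uniform} is $1/(4m)$ at every $x$.
\item The proof applies unchanged to any unitary matrix whose entries vanish wherever those of $P_n$ do.
\end{enumerate}
\end{rmk}

The sum in \eqref{eqn:uniform} is the mass given to $I$ by a probability measure whose $\ell$th moment is $(U_n^\ell)_{xx}$. This moment vanishes unless $x$ lies on a loop of length $\ell$. So it suffices to show that few coordinates lie on short loops, and that a measure whose first moments vanish is nearly uniform on arcs.

Adding \eqref{eqn:uniform} over $x\in G_n$, and bounding the error by $1$ at the other coordinates, gives an eigenvalue count.

\begin{cor}[Weyl law]
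In the setting of Theorem~\ref{thm:uniform}, every arc $I$ satisfies
\[
\left|\frac1n\#\{j:\theta^{(n,j)}\in I\}-\frac{|I|}{2\pi}\right|\le\frac{12\log M_0}{\log n}+\frac4{\sqrt n}.
\]
\end{cor}

\subsection{Outline}
Loops are counted in Section~\ref{sec:loops}. Section~\ref{sec:proof} proves the estimate for measures and then both theorems.

\section{Loops in the graph of \texorpdfstring{$P_n$}{Pn}}\label{sec:loops}

A \emph{loop of length $\ell$ at $x$} is a path $x=x_0\to x_1\to\cdots\to x_\ell=x$, with repeated vertices allowed.

\begin{lem}[number of coordinates with a loop]\label{lem:loops}
For every $\ell\ge1$, at most $2M_0^\ell$ coordinates $x\in[n]$ have a loop of length $\ell$.
\end{lem}

\begin{proof}
By \eqref{eqn:branch} and $M_0\mid n$, the interval $S(E_x)=S_{a(x)}(E_x)$ has its endpoints in $\frac1n\Z$, so it contains every cell that it meets. Hence $x\to y$ implies $S_{a(x)}^{-1}(\overline{E_y})\subseteq\overline{E_x}$. Given a loop $x_0\to\cdots\to x_\ell$ at $x$, the map
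\[
S_{a(x_0)}^{-1}\circ S_{a(x_1)}^{-1}\circ\cdots\circ S_{a(x_{\ell-1})}^{-1}
\]
therefore sends $\overline{E_x}$ into itself. It is a contraction of $\R$, so its unique fixed point lies in $\overline{E_x}$. There are at most $M_0^\ell$ compositions of $\ell$ inverse branches, and the fixed point of each belongs to at most two closed cells.
\end{proof}

\section{Proof of the pointwise Weyl law}\label{sec:proof}

\subsection{Fej\'er kernel estimate}
Let $\lambda$ be the uniform probability measure on $\T$, so that $\lambda(I)=|I|/2\pi$.

\begin{lem}[measures with vanishing moments]\label{lem:fejer}
Let $N\ge1$ be an integer, and let $\mu$ be a probability measure on $\T$ with $\int e^{i\ell\theta}\,d\mu(\theta)=0$ for $1\le\ell<N$. Then $|\mu(I)-\lambda(I)|\le6/N$ for every arc $I$.
\end{lem}

\begin{proof}
We may assume $N>6$. Put $\sigma=\mu-\lambda$ and $D=\sup_I\sigma(I)\ge0$, where $I$ runs over all arcs. The complement of an arc is an arc and $\sigma(\T)=0$, so $|\sigma(I)|\le D$ for all $I$. We must show that $D\le6/N$.

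The Fej\'er kernel $F(t)=\frac1N\big|\sum_{m=0}^{N-1}e^{imt}\big|^2$ is a nonnegative trigonometric polynomial of degree $N-1$ with $\int F\,d\lambda=1$. For $0<|t|\le\pi$ it satisfies $F(t)\le1/(N\sin^2(t/2))\le\pi^2/(Nt^2)$. With $\delta=4\pi/N$, this gives
\begin{equation}\label{eqn:mass}
\int_{|t|\le\delta}F\,d\lambda\ge1-\frac1\pi\int_\delta^\infty\frac{\pi^2}{Nt^2}\,dt=\frac34.
\end{equation}

Fix an arc $I$, and enlarge it to the arc $J=I+[-\delta,\delta]$. For $|t|\le\delta$ we have $J+t\supseteq I$ and $\lambda(J+t)\le\lambda(I)+4/N$. As $\mu$ is a positive measure,
\begin{equation}\label{eqn:shift}
\sigma(J+t)\ge\sigma(I)-\frac4N\qquad\text{for }|t|\le\delta.
\end{equation}
By the hypothesis and its complex conjugate, $\sigma$ annihilates all trigonometric polynomials of degree less than $N$. So by Fubini's theorem,
\[
\int_\T\sigma(J+t)F(t)\,d\lambda(t)=\int_J\int_\T F(\theta-u)\,d\sigma(\theta)\,d\lambda(u)=0.
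\]
Since $D+\sigma(J+t)\ge0$ for every $t$, it follows from \eqref{eqn:mass} and \eqref{eqn:shift} that
\[
D=\int_\T\big(D+\sigma(J+t)\big)F(t)\,d\lambda(t)\ge\frac34\Big(D+\sigma(I)-\frac4N\Big).
\]
Taking the supremum over $I$ gives $D\ge\frac32D-\frac3N$, that is, $D\le6/N$.
\end{proof}

\subsection{Removing short loops: proof of Theorem~\ref{thm:uniform}}
Take $N=\lceil\log n/(2\log M_0)\rceil$, and let $G_n$ be the set of coordinates with no loop of any length $1\le\ell<N$. By Lemma~\ref{lem:loops} and $M_0\ge2$,
\[
n-\#G_n\le\sum_{\ell=1}^{N-1}2M_0^\ell\le4M_0^{N-1}\le4\sqrt n.
\]
For $x\in G_n$, let $\mu_x$ be the measure that places mass $|\psi^{(n,j)}_x|^2$ at $\theta^{(n,j)}$ for each $j$. It is a probability measure because the eigenbasis is orthonormal. For $1\le\ell<N$,
\[
\int e^{i\ell\theta}\,d\mu_x(\theta)=(U_n^\ell)_{xx}=\sum_{x_1,\ldots,x_{\ell-1}}(U_n)_{xx_1}(U_n)_{x_1x_2}\cdots(U_n)_{x_{\ell-1}x}=0,
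\]
since a nonzero term would give a loop of length $\ell$ at $x$. Lemma~\ref{lem:fejer} now yields $|\mu_x(I)-\lambda(I)|\le6/N\le12\log M_0/\log n$ for every arc $I$, which is \eqref{eqn:uniform}. \qed

\subsection{Shrinking windows: proof of Theorem~\ref{thm:weyl}}
Write $n=n_k$ and $I=I(n_k)$, and take $G_n$ from Theorem~\ref{thm:uniform}. This set does not depend on $I$. Since $2^{K(n)}\le L_0^{K(n)}\le n$, condition \eqref{eqn:window} implies $|I|\log n\to\infty$. Therefore
\[
\frac{n-\#G_n}{n|I|}\le\frac4{|I|\sqrt n}\le\frac4{|I|\log n}\to0,
\]
so $\#G_n=n(1-o(|I|))$. By \eqref{eqn:uniform}, the relative error in \eqref{eqn:weyl} is at most $24\pi\log M_0/(|I|\log n)$ for every $x\in G_n$. This bound tends to zero and, for the given $S$, depends only on $n$ and $|I|$. \qed

\end{document}
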